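\documentclass[twoside]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\crys}{{\rm crys}}
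\newcommand{\et}{{\rm \acute{e}t}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Fundamental groups of varieties liftable modulo $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simpson's correspondence in characteristic $p$ requires a lifting modulo $p^2$. We show that the existence of such a lifting restricts the fundamental group, and that this group can detect the exact power of $p$ modulo which a variety lifts.

More precisely, for $p\ge 5$ and $n\ge 1$ we construct a smooth projective surface $X$ that lifts to characteristic zero and to $W_n(k)$, and such that no smooth projective variety with pro-$\ell$ fundamental group commensurable with that of $X$ lifts to $W_{n+1}(k)$. The main step is to prove that on a variety liftable to $W_2(k)$, every fibration over a curve of genus $\ge 2$ extends to all infinitesimal deformations.
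\end{abstract}

\section*{Introduction}

One of the principal uses of non-abelian Hodge theory is to restrict fundamental groups of complex projective manifolds. For example, C.~Simpson showed in \cite{Si} that ${\rm SL}_r(\ZZ)$ is not such a group for $r\ge 3$. Another basic restriction is the theorem of Y.-T.~Siu and A.~Beauville (see \cite{Siu} and the appendix to \cite{Ca}), which says that the fundamental group detects fibrations over curves of genus $\ge 2$.

\medskip

Over an algebraically closed field $k$ of characteristic $p>0$, Hodge theory starts with a lifting to the ring $W_2(k)$ of Witt vectors of length $2$. This is the assumption in the decomposition theorem of P.~Deligne and L.~Illusie \cite{DI} and in the correspondence of A.~Ogus and V.~Vologodsky \cite{OV}. It also underlies the Higgs--de Rham flows of G.~Lan, M.~Sheng and K.~Zuo \cite{LSZ}, and the results of A.~Langer on Bogomolov's inequality \cite{La-Inv} and on Simpson's correspondence for singular varieties \cite{La-sing}. So it is natural to ask whether this assumption has any consequences for the fundamental group.

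The known topological obstructions concern lifting to characteristic zero. The first non-liftable varieties were found by J.-P.~Serre \cite{Se}. H.~Esnault, V.~Srinivas and J.~Stix \cite{ESS} gave an obstruction that depends only on the \'etale fundamental group, and recently R.~Hu and S.~Zhang \cite{HZ} gave one that depends only on the $\ell$-adic cohomology ring. R.~van Dobben de Bruyn \cite{vDdB} used the Siu--Beauville theorem to construct a surface that is not dominated by any smooth proper variety liftable to characteristic zero. The last three results compare a variety with the generic fiber of its lifting. A lifting to $W_m(k)$ has no generic fiber, and these obstructions vanish for varieties that lift to a ramified extension of $W(k)$.

\medskip

R.~Vakil \cite{Va} showed that for every $n$ there exist surfaces that lift modulo $p^n$ but not modulo $p^{n+1}$. Our main result says that this behaviour can be forced by the fundamental group alone. We write $\pi_1^{\ell}$ for the maximal pro-$\ell$ quotient of the \'etale fundamental group.

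\begin{Theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p\ge 5$ and let $n\ge 1$. Then there exists a smooth projective surface $X$ over $k$ with the following properties:
\begin{enumerate}
\item $X$ lifts to $W_n(k)$ and to characteristic zero.
\item Let $Z$ be a smooth projective variety with a dominant rational map to $X$. If $Y$ is a smooth projective variety such that $\pi_1^{\ell}(Y)\simeq \pi_1^{\ell}(Z)$ for some prime $\ell\ne p$, then $Y$ does not lift to $W_{n+1}(k)$.
\end{enumerate}
\end{Theorem}

In (2) the dimension of $Y$ is arbitrary, and the isomorphism is an abstract isomorphism of pro-$\ell$ groups. It cannot be replaced by a surjection $\pi_1^{\ell}(Y)\to\pi_1^{\ell}(Z)$, since curves in $Z$ are liftable. Taking $Y=Z$ we see that $X$ has no smooth projective alteration liftable to $W_{n+1}(k)$, although it lifts to characteristic zero. Taking for $Z$ the finite \'etale coverings of $X$ we get the following corollary.

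\begin{Corollary}\label{main-groups}
For $k$ and $n$ as above, there exists a smooth complex projective surface whose fundamental group $\Gamma$ has the following property. Let $\ell\ne p$ and let $\Pi$ be an open subgroup of the pro-$\ell$ completion of $\Gamma$. Then $\Pi\simeq\pi_1^{\ell}(Y)$ for some smooth projective $k$-variety $Y$ liftable to $W_m(k)$ if and only if $m\le n$.
\end{Corollary}

The surface $X$ is a covering of degree $16$ of $E\times E$, where $E$ is a supersingular elliptic curve. It is branched along fibers of the four maps $x$, $y$, $x+y$ and $x+\alpha y$, where $\alpha=2+p^{n-1}\sqrt{-p}$. The idea of recording an endomorphism by four subtori of a square comes from the work of C.~Voisin \cite{Vo}. The idea of obstructing a lifting by lifting fibrations comes from \cite{vDdB}, where it is proven that a fibration over a curve of genus $\ge 2$ extends, up to Frobenius and a base extension, to any lifting to characteristic zero. We need the following infinitesimal counterpart of this fact.

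\begin{Theorem}\label{main-pencils}
Let $Y$ be a smooth proper variety over an algebraically closed field $k$ of characteristic $p\ge 5$, and assume that $Y$ lifts to $W_2(k)$. Let $f:Y\to C$ be a morphism to a smooth projective curve of genus $\ge 2$ such that $f_*\cO_Y=\cO_C$. Then the following conditions hold:
\begin{enumerate}
\item $R^1f_*\cO_Y$ is locally free,
\item $H^0(C,R^1f_*\cO_Y\otimes L^{-1})=0$ for every ample line bundle $L$ on $C$,
\item for every deformation $\cY$ of $Y$ over a local Artin $W(k)$-algebra with residue field $k$, there exist a deformation $\cC$ of $C$ and a morphism $\cY\to\cC$ extending $f$.
\end{enumerate}
\end{Theorem}

Conditions (1) and (2) are analogues of results of J.~Koll\'ar \cite{Ko}. Note that we do not assume that $f$ lifts, and we put no restrictions on its fibers. In the proof we compare the obstruction to lifting $f$ with the inverse Cartier transform, first globally on $C$ and then near each fiber.

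\medskip

Theorem \ref{main-pencils} does not immediately imply Theorem \ref{main}. The fundamental group gives four fibrations of $Y$, but it determines the relations between their Jacobians only up to isogeny. Since every homomorphism of abelian varieties lifts to $W_m(k)$ after multiplication by $p^{m-1}$, an isogeny of degree divisible by $p$ could destroy the obstruction. We exclude this using Bogomolov's inequality for Higgs bundles, which shows that the four fibrations are generically transversal.

We do not treat the primes $2$ and $3$, nor the singular varieties considered in \cite{La-sing}.

\medskip

The paper is organized in five sections. Section 1 contains preliminaries, and Section 2 contains the proof of Theorem \ref{main-pencils}. In Section 3 we recover fibrations from the pro-$\ell$ fundamental group. In Section 4 we study relations between fibrations of a liftable surface. In Section 5 we apply these results to prove Theorem \ref{main} and Corollary \ref{main-groups}.

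\subsection*{Notation}

We fix an algebraically closed field $k$ of characteristic $p\ge 5$ and a prime $\ell\ne p$. We write $W=W(k)$ and $W_m=W_m(k)$. Varieties are integral and separated, liftings are flat, and $F$ is the absolute Frobenius morphism. A variety \emph{lifts to characteristic zero} if it is the special fiber of a smooth projective scheme over the ring of integers of a finite extension of $W[1/p]$. Cohomology without coefficients is \'etale cohomology with coefficients in $\QQ_{\ell}$, and we ignore Tate twists.

\begin{Definition}
A \emph{fibration} is a proper morphism $f:Y\to C$ from a smooth variety to a smooth curve such that $f_*\cO_Y=\cO_C$. It is a \emph{hyperbolic pencil} if $C$ is projective of genus $\ge 2$. Two hyperbolic pencils $f_i:Y\to C_i$ are \emph{distinct} if $(f_1,f_2):Y\to C_1\times C_2$ is surjective.
\end{Definition}

For a fibration, $k(C)$ is algebraically closed in $k(Y)$. So $df\ne 0$ and a general fiber is irreducible. For an open subset $U\subset C$ we set $Y_U=f^{-1}(U)$.

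\section{Preliminaries}

In this section we recall the inverse Cartier transform in degree one and prove three standard lemmas.

\subsection{The inverse Cartier transform in degree one}

Let $Y$ be a smooth variety, not necessarily proper, with a lifting $\tilde Y$ to $W_2$. Choose an affine open covering $\{Y_i\}$ and liftings $\phi_i$ of the Frobenius morphism to $\tilde Y_i$. A class in $H^1_{\dR}(Y)$ is represented by a cocycle $g_{ij}$ of functions and closed forms $\eta_i$ such that $\eta_j-\eta_i=dg_{ij}$. Let $\zeta_i=\phi_i^*/p$ on $1$-forms, and let $h_{ij}:\Omega_Y\to\cO_Y$ be the $p$-linear map on $Y_i\cap Y_j$ given by $h_{ij}(dx)=(\phi_j^*\tilde x-\phi_i^*\tilde x)/p$. By \cite[Th\'eor\`eme 2.1 and its proof], the map
$$\Phi: H^1(Y,\cO_Y)\oplus H^0(Y,\Omega_Y)\to H^1_{\dR}(Y),\qquad \Phi(\xi,\omega)=[(\xi_{ij}^p+h_{ij}(\omega),\ \zeta_i(\omega))]$$
is an additive bijection. It commutes with restriction to open subsets, and $\Phi(hx)=h^p\Phi(x)$ for every global function $h$. The form $\omega$ is recovered from $\Phi(\xi,\omega)$ by the Cartier operator.

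Let $\beta:H^0(Y,\cO_Y)\to H^1(Y,\cO_Y)$ be the connecting map of the sequence
$$0\to\cO_Y\stackrel{p}{\longrightarrow}\cO_{\tilde Y}\to\cO_Y\to 0.$$
It is a $k$-derivation, and $\beta(t)=0$ if and only if $t$ lifts to $\tilde Y$.

\begin{Lemma}\label{Bockstein}
For every $t\in H^0(Y,\cO_Y)$ we have $\Phi(\beta(t),dt)=[t^{p-1}dt]$.
\end{Lemma}

\begin{proof}
Choose local liftings $\tilde t_i$ of $t$, and write $\tilde t_j-\tilde t_i=p\beta_{ij}$ and $\phi_i^*\tilde t_i=\tilde t_i^{\,p}+pu_i$. Then $\zeta_i(dt)=t^{p-1}dt+du_i$. Since $\tilde t_i^{\,p}=\tilde t_j^{\,p}$, we also have $h_{ij}(dt)=u_j-u_i-\beta_{ij}^p$. So $\Phi(\beta(t),dt)$ is represented by $(u_j-u_i,\ t^{p-1}dt+du_i)$.
\end{proof}

\subsection{Subsheaves of Frobenius direct images}

Let $C$ be a smooth projective curve with $\kappa:=\deg\Omega_C>0$. For a coherent sheaf $\cG$ on $C$ we set $\deg\cG=\chi(\cG)-\rk\cG\cdot\chi(\cO_C)$, so the degree of a torsion sheaf is its length.

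\begin{Lemma}\label{direct-image}
Let $\cF$ be a coherent sheaf on $C$ with torsion of length $\lambda$. Assume that all non-zero subsheaves of $\cF/{\rm torsion}$ have slope $\le\mu$. Then every subsheaf $\cG\subset F_*\cF$ of rank $s$ satisfies
$$\deg\cG\le\lambda+s\,\frac{\mu+(p-1)\kappa}{p},$$
and the inequality is strict if $s>0$.
\end{Lemma}

\begin{proof}
The torsion of $F_*\cF$ has length $\lambda$, so we can assume that $\cF$ is locally free and $s>0$. The powers of the ideal of the diagonal define a filtration of $F^*F_*\cF$ with quotients $\cF\otimes\Omega_C^{\otimes j}$, $0\le j\le p-1$. The projection to the quotient with $j=0$ is the counit, so it is non-zero on $F^*\cG$. Therefore $p\deg\cG\le s\mu+(s-1)(p-1)\kappa$.
\end{proof}

\subsection{Classes pulled back from the base of a fibration}

\begin{Lemma}\label{fiber}
Let $g:S\to D$ be a fibration of a smooth projective surface, and let $T$ be the normalization of the reduction of an irreducible fiber. For $x\in H^1(S)$ the following conditions are equivalent:
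\begin{enumerate}
\item $x\in g^*H^1(D)$,
\item $x\cup[T]=0$ in $H^3(S)$,
\item $x|_{T}=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A multiple of $[T]$ is pulled back from $D$, so (1) implies (2). Condition (2) implies that $x|_{T}$ is orthogonal to the image of $H^1(S)\to H^1(T)$. This image is the rational Tate module of an abelian subvariety of $\Pic^0(T)$, so the polarization form is non-degenerate on it. This gives (3).

Assume (3) and let $B\subset\Alb S$ be the image of $\Alb T$. Then $x$ is pulled back by $S\to(\Alb S)/B$. This morphism contracts one fiber of $g$. So it contracts all the fibers and it factors through $D$.
\end{proof}

\subsection{Reduction to surfaces}

\begin{Lemma}\label{Lefschetz}
Let $Y$ be a smooth projective variety liftable to $W_m$. Then there exists a smooth projective surface liftable to $W_m$ with the same \'etale fundamental group.
\end{Lemma}

\begin{proof}
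Replacing $Y$ by $Y\times\PP^2$, we can assume that $\dim Y\ge 2$. The $p^{m-1}$-th power of any line bundle lifts to a given lifting of $Y$. If the bundle is ample, then by Serre's vanishing theorem all sections of high powers of this power lift as well. So $Y$ contains a smooth ample divisor liftable to $W_m$. If $\dim Y\ge 3$, this divisor has the same fundamental group by the Lefschetz theorem \cite[Expos\'e XII]{SGA2}, and we conclude by induction.
\end{proof}

\section{Hyperbolic pencils on liftable varieties}

In this section we prove Theorem \ref{main-pencils}. Let $f:Y\to C$ be a fibration and let $\tilde Y$ be a lifting of $Y$ to $W_2$. We set $\cR=R^1f_*\cO_Y$. The derivations $\beta$ of the varieties $Y_U$, for affine $U\subset C$, define an $\cO_C$-linear map
$$o:\Omega_C\to\cR,\qquad o(dt)=\beta(t).$$

\subsection{Vanishing of the obstruction at the generic point}

Assume that $f$ is a hyperbolic pencil. Let us set
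$$\cS=f_*\Omega_Y/\Omega_C,\qquad \cA=\cR\oplus f_*\Omega_Y,\qquad \cF=\cR\oplus\cS.$$
Let $\cB$ be the cokernel of the injective map $\iota=(o,df):\Omega_C\to\cA$.

\begin{Lemma}\label{sequence}
There exists an exact sequence of $\cO_C$-modules $0\to\cB'\to\cB\to F_*\cR$, in which $\cB'$ embeds into $F_*\cS$.
\end{Lemma}

\begin{proof}
Let $U\subset C$ be affine. By Lemma \ref{Bockstein} we have $\Phi(\iota(h\,dt))=[h^pt^{p-1}dt]$ for all $h,t\in\cO(U)$. By the Cartier isomorphism such classes generate $H^1_{\dR}(U)$. So $\Phi$ induces a $p$-linear bijection
$$\cB(U)\to H^1_{\dR}(Y_U)/f^*H^1_{\dR}(U).$$
The right hand side maps to $H^1(Y_U,\cO_Y)=\cR(U)$. The kernel consists of closed global forms on $Y_U$ modulo $\Omega_C(U)$, so it is contained in $\cS(U)$. All these maps commute with restrictions.
\end{proof}

\begin{Proposition}\label{generic}
If $f$ is a hyperbolic pencil then the image of $o$ is a torsion sheaf.
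\end{Proposition}

\begin{proof}
Otherwise the maximal slope $\mu$ of $\cF/{\rm torsion}$ satisfies $\mu\ge\kappa=\deg\Omega_C$. Let $\lambda$ be the length of the torsion of $\cF$, and let $r\ge 1$ be the rank of the maximal destabilizing subsheaf of $\cF/{\rm torsion}$. The preimage $\cG_1\subset\cA$ of this subsheaf has rank $r+1$ and degree $r\mu+\kappa+\lambda$. Since $\cA/\cG_1$ is torsion free, $\iota(\Omega_C)$ is either contained in $\cG_1$ or it meets $\cG_1$ trivially.

Let $\cG$ be the image of $\cG_1$ in $\cB$ and let $s$ be its rank. In the first case $s=r$ and $\deg\cG=r\mu+\lambda$. In the second case $s=r+1$ and $\deg\cG=r\mu+\kappa+\lambda$. So in both cases
$$\deg\cG\ge\lambda+s\left(\kappa+\frac{\mu-\kappa}{2}\right).$$
Now we apply Lemma \ref{direct-image} to $\cG\cap\cB'\subset F_*\cS$ and to the image of $\cG$ in $F_*\cR$. At least one of these sheaves has positive rank. Adding the two inequalities we get
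$$\deg\cG<\lambda+s\left(\kappa+\frac{\mu-\kappa}{p}\right),$$
a contradiction.
\end{proof}

\subsection{Vanishing of the obstruction at special fibers}

In this subsection $C$ does not need to be projective.

\begin{Proposition}\label{local}
Assume that the image of $o$ is a torsion sheaf. Then $o=0$. Moreover, if $\cR$ has non-zero torsion at $c\in C$, then over some affine neighbourhood $U$ of $c$ there exist:
\begin{enumerate}
\item a $\ZZ/p$-covering of smooth curves $U'\to U$, totally ramified over $c$ with conductor $1$,
\item an \'etale $\ZZ/p$-covering $Y'\to Y_U$ and an equivariant fibration $Y'\to U'$ over $U$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The map $o$ vanishes wherever $\cR$ is torsion free. So let $c$ be a point at which $\cR$ has torsion. Choose an affine neighbourhood $U$ of $c$ and $t\in\cO(U)$ with divisor $c$, so that $dt$ generates $\Omega_U$ and $\cR$ is torsion free on $U^*=U\setminus\{c\}$.

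Let $\tau\ne 0$ be the torsion submodule of $H^1(Y_U,\cO_Y)$. It is finite dimensional and stable under Frobenius. Let $b\ge 1$ be the smallest integer such that $t^b\tau=0$. Let $a\ge 0$ be the largest integer such that $t^{-a}dt$ is regular on $Y_U$. Thus a form on $U^*$ is regular on $Y_U$ if and only if its pole at $c$ has order $\le a$.

We use an affine covering $\{Y_i\}$ of $Y_U$. For $\xi\in\tau$ we can write $\xi_{ij}=v_j-v_i$ with $v_i\in\cO(Y_i)[1/t]$, and we are free to add a common function from $\cO(U^*)$ to all $v_i$. If $t^e$ kills $F(\xi)$ then $t^e\xi_{ij}^p=u_j-u_i$ for some $u_i\in\cO(Y_i)$, and
\begin{equation}\label{h}
h=v_i^p-t^{-e}u_i
\end{equation}
does not depend on $i$. So $h\in\cO(U^*)$ and $dh=-d(t^{-e}u_i)$. Changing the $v_i$, we can remove all terms $t^{-pj}$ from the polar part of $h$. After this, if $dh$ has a pole of order $\le N+1$ with $N\ge 0$, then $h$ has a pole of order $\le N$.

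\medskip

\emph{Step 1. If $a\le 1$ then Frobenius is injective on $\tau$.} If $F(\xi)=0$, we take $e=0$ in (\ref{h}). Then $dh$ is regular on $Y_U$, so its pole has order $\le 1$ and $h$ is regular. Hence all $v_i$ are regular and $\xi=0$.

\medskip

\emph{Step 2. If $a\le 1$ then $a=1$ and the required coverings exist.} By Step 1 there is a non-zero $\xi\in\tau$ with $F(\xi)=\xi$. Write $\xi_{ij}^p-\xi_{ij}=w_j-w_i$ with $w_i\in\cO(Y_i)$. The equations
$$z_i^p-z_i=w_i,\qquad z_j-z_i=\xi_{ij}$$
define an \'etale $\ZZ/p$-covering $Y'\to Y_U$. The function $z=z_i-v_i$ does not depend on $i$, and $h':=z^p-z=w_i-v_i^p+v_i$ lies in $\cO(U^*)$. Changing the $v_i$, we can assume that $h'$ is either regular at $c$ or it has a pole of order $\nu$ prime to $p$. In the first case the $v_i$ would be integral over $\cO(Y_i)$, hence regular, and $\xi$ would vanish.

So $z^p-z=h'$ defines a covering $U'\to U$ with conductor $\nu$ at $c$. Over $U^*$ the scheme $Y'$ is the base change of $Y$ to $U'$. Since $Y'$ is smooth, it follows that $Y'$ is irreducible and $H^0(Y',\cO_{Y'})=\cO(U')$. This gives an equivariant fibration $Y'\to U'$.

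The different of $U'\to U$ has exponent $(\nu+1)(p-1)$. If $pj\le(\nu+1)(p-1)$ then $t^{-j}dt$ is regular on $U'$, hence on $Y'$, and hence on $Y_U$. Therefore
$$1\ge a\ge\lfloor(\nu+1)(p-1)/p\rfloor,$$
which gives $a=\nu=1$.

\medskip

\emph{Step 3. We have $a=b=1$.} By Step 2 we know that $a\ge 1$, so $dt/t$ is regular on $Y_U$. In particular, $t^bd(t^{-b}u)=du-bu\,dt/t$ is regular for every $u\in\cO(Y_i)$.

For any $\xi\in\tau$ we can take $e=b$ in (\ref{h}). Then $t^bdh$ is regular on $Y_U$, so $h$ has a pole of order $\le a+b-1$. It follows that $t^{a+b-1}v_i^p$ is regular. If $p(b-1)\ge a+b-1$ then $t^{b-1}v_i$ is regular and $t^{b-1}\xi=0$. As $t^{b-1}\tau\ne 0$, we get
\begin{equation}\label{ineq-b}
p(b-1)\le a+b-2.
\end{equation}

Next, let $(g_{ij},\eta_i)$ represent $\Phi(0,t^{-a}dt)$. By assumption $\beta(t)$ vanishes on $Y_{U^*}$. So by Lemma \ref{Bockstein} the restriction of this class to $Y_{U^*}$ is the class of $t^{-p(a-1)-1}dt$. In particular, the class of $g_{ij}$ lies in $\tau$, and $t^bg_{ij}=u_j-u_i$ for some regular $u_i$. The forms $\eta_i-d(t^{-b}u_i)$ glue to a form $\theta$ on $Y_{U^*}$ representing the same class. Hence
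$$\theta=t^{-p(a-1)-1}dt+dh''$$
for some $h''\in\cO(U^*)$. An exact form contains no terms $t^{pj-1}dt$, so $\theta$ has a pole of order $\ge p(a-1)+1$. But $t^b\theta$ is regular on $Y_U$, so this order is $\le a+b$. Thus
\begin{equation}\label{ineq-a}
p(a-1)\le a+b-1.
\end{equation}
Adding (\ref{ineq-b}) and (\ref{ineq-a}) gives $(p-2)(a+b-2)\le 1$. Since $p\ge 5$, we get $a=b=1$. In particular, Step 2 applies.

\medskip

\emph{Step 4. We have $\beta(t)=0$.} The Cartier operator fixes $dt/t$, so $[dt/t]=\Phi(\xi,dt/t)$ for some $\xi\in H^1(Y_U,\cO_Y)$. Multiplying by $t^p$ and using Lemma \ref{Bockstein}, we get $\beta(t)=t\xi$. Since $\beta(t)\in\tau$, we have $\xi\in\tau$. So $t\xi=0$ by Step 3.
\end{proof}

The next lemma is known (see \cite{Na} and \cite{BM}). We include a short proof.

\begin{Lemma}\label{automorphism}
There is no continuous $W_2$-algebra automorphism $\sigma$ of $W_2[[s]]$ such that $\sigma^p=1$ and the reduction of $\sigma(s)-s$ modulo $p$ vanishes to order exactly $2$.
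\end{Lemma}

\begin{proof}
Let us set $P=\sigma(s)-s$ and $B=W_2[[s]]/(P)$. By the Weierstrass preparation theorem, $P$ is not a zero divisor and $B$ is free over $W_2$ with basis $1,s$. We have
$$\sigma(P)=P(s+P)\equiv(1+P')P\pmod{P^2},$$
and $\sigma$ induces the identity on $B$. Hence the image $x$ of $P'$ in $B$ satisfies $(1+x)^p=1$. Modulo $p$ the element $x$ is a non-zero multiple of $s$. So $px\ne 0$ and $x^2\in pB$, which gives $px^2=x^4=0$. Since $p\ge 5$, we get $(1+x)^p=1+px\ne 1$.
\end{proof}

\subsection{Proof of Theorem \ref{main-pencils}}

By Propositions \ref{generic} and \ref{local} we have $o=0$. Assume that $\cR$ has torsion at $c$, and let $Y'\to U'$ be as in Proposition \ref{local}. The covering $Y'\to Y_U$ lifts to an \'etale $\ZZ/p$-covering $\tilde Y'\to\tilde Y_U$. Let $o'$ be the obstruction map of the fibration $Y'\to U'$ for this lifting. Since $o=0$, the map $o'$ vanishes on the pullback of $\Omega_U$, so its image is torsion. Applying Proposition \ref{local} again, we get $o'=0$.

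Thus every function on $U'$ lifts to $\tilde Y'$, and $H^0(\tilde Y',\cO_{\tilde Y'})$ is a flat $\ZZ/p$-equivariant lifting of $\cO(U')$. Its completion at the point over $c$ is isomorphic to $W_2[[s]]$. As the conductor is $1$, this contradicts Lemma \ref{automorphism}. This proves (1).

Since $o=0$, we have $\cB=\cF$. So Lemma \ref{sequence} and the projection formula give
$$h^0(\cF\otimes L^{-1})\le h^0(\cF\otimes L^{-p})\le h^0(\cF\otimes L^{-p^2})\le\dots$$
If $L$ is ample, these numbers are eventually equal to the length of the torsion of $\cF$. Hence all sections of $\cF\otimes L^{-1}$ are torsion, and (2) follows from (1).

By (2) and the Leray spectral sequence, the map $H^1(C,T_C)\to H^1(Y,f^*T_C)$ is surjective. We prove (3) by induction on the length of the base ring. Given an extension of $f$ over a quotient by an ideal of length one, choose any further deformation of the target curve. The obstruction to extending the morphism lies in $H^1(Y,f^*T_C)$. Changing the deformation of the curve by a class in $H^1(C,T_C)$ changes the obstruction by the pullback of this class, up to sign. So a suitable choice makes it vanish. \qed

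\section{Hyperbolic pencils and fundamental groups}

In this section we transport hyperbolic pencils along an isomorphism of pro-$\ell$ fundamental groups. As in Beauville's proof of the Siu--Beauville theorem and in \cite{vDdB}, we use cyclic coverings of large degree.

Let $Y$ and $Z$ be smooth projective varieties with $\pi_1^{\ell}(Y)=\pi_1^{\ell}(Z)=\Pi$. We identify $H^1(Y)=H^1(\Pi,\QQ_{\ell})=H^1(Z)$. Cup products of such classes can be computed in the cohomology of $\Pi$ and then mapped to the cohomology of $Y$ or $Z$. The pro-$\ell$ fundamental group of a smooth projective curve has cohomological dimension $\le 2$. This gives the following observation:

\begin{itemize}
\item[$(*)$] If three classes in $H^1(\Pi,\QQ_\ell)$ are pulled back from the base of one fibration of $Y$, or of one fibration of $Z$, then their product vanishes both in $H^3(Y)$ and in $H^3(Z)$.
\end{itemize}

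\begin{Proposition}\label{transport}
Assume that $Y$ and $Z$ are surfaces. Then for every hyperbolic pencil $f:Z\to C$ there exists a hyperbolic pencil $g:Y\to D$ such that $f^*H^1(C)\subset g^*H^1(D)$. Distinct pencils on $Z$ give distinct pencils on $Y$.
\end{Proposition}

\begin{proof}
The map $\Pi\to\pi_1^{\ell}(C)$ is surjective. Choose a surjection $\pi_1^{\ell}(C)\to\ZZ_{\ell}$. For every $a\ge 0$ it gives connected coverings $C_a$, $Z_a$ and $Y_a$ with group $G_a=\ZZ/\ell^a$. Both $\pi_1^{\ell}(Z_a)$ and $\pi_1^{\ell}(Y_a)$ are equal to the kernel of $\Pi\to G_a$. So we can identify $H^1(Z_a)$ and $H^1(Y_a)$ as $G_a$-modules. Let $V_a$ denote the submodule $H^1(C_a)$.

The fibration $Z_a\to C_a$ has the same fibers as $f$. By Lemma \ref{fiber}, the dimension of $H^1(Z_a)/V_a$ is bounded independently of $a$. Let $\sigma$ generate the subgroup of order $\ell$ in $G_a$. The $\sigma$-invariant part of $H^1(Z_a)/V_a$ is $H^1(Z_{a-1})/V_{a-1}$. Hence for large $a$ we have
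$$0\ne(\sigma^*-1)H^1(Y_a)\subset V_a,$$
where the non-vanishing follows from $g(C_a)>g(C_{a-1})$.

Fix such $a$ and consider the $G_a$-equivariant morphism
$$h:Y_a\to\Alb Y_a,\qquad y\mapsto[\sigma y]-[y].$$
It induces $\sigma^*-1$ on $H^1$, so it is not constant. Let $\theta$ be the class of an ample divisor on $\Alb Y_a$. Then $h^*\theta$ is a sum of products of two elements of $V_a$. By $(*)$, applied to $Y_a$ and $Z_a$, we have
$$(h^*\theta)^2=0\quad\hbox{and}\quad V_a\cup h^*\theta=0.$$
The first equality shows that the image of $h$ is a curve. Let $g_a:Y_a\to D_a$ be the Stein factorization of $h$. Then $h^*\theta$ is a positive multiple of the class of a fiber. So the second equality and Lemma \ref{fiber} give $V_a\subset g_a^*H^1(D_a)$.

The group $G_a$ acts on $D_a$, and we get a fibration $g:Y\to D=D_a/G_a$. Taking invariants we obtain $f^*H^1(C)\subset g^*H^1(D)$. In particular, $D$ has genus $\ge 2$.

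Finally, let $f_1,f_2$ be distinct. Then $H^3(C_1\times C_2)\to H^3(Z)$ is injective. So by $(*)$ the space $f_1^*H^1(C_1)+f_2^*H^1(C_2)$ is not pulled back from the base of a single fibration of $Y$.
\end{proof}

\section{Webs on liftable surfaces}

In this section we show that a linear relation between three hyperbolic pencils of a liftable surface is separable, and that it is compatible with the lifting.

\subsection{Transversality}

We use Bogomolov's inequality for Higgs sheaves in the following form (see \cite{La-Inv}). If a smooth projective surface lifts to $W_2$, then every Higgs bundle of rank $r\le p$ that is slope semistable for an ample divisor satisfies $2rc_2-(r-1)c_1^2\ge 0$.

\begin{Lemma}\label{transversal}
Let $Y$ be a smooth projective surface liftable to $W_2$, and let $g_i:Y\to D_i$, $i=1,2$, be distinct hyperbolic pencils. Then the subsheaves $K_i=g_i^*\Omega_{D_i}$ generate $\Omega_Y$ at the generic point.
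\end{Lemma}

\begin{proof}
Otherwise $L=(K_1+K_2)^{**}\subset\Omega_Y$ is a line bundle. We can write $L=K_1(R_1)=K_2(R_2)$, where $R_1$ and $R_2$ are effective divisors without common components. Since both $K_i$ are nef,
$$L^2=(K_1+R_1).(K_2+R_2)\ge K_1.K_2>0.$$
Consider $L\oplus\cO_Y$ with the Higgs field given by $L\to\cO_Y\otimes\Omega_Y$. Every invariant subsheaf of rank one is contained in $\cO_Y$, and $L$ has positive degree for every ample divisor. So this Higgs bundle is stable. But $4c_2-c_1^2=-L^2<0$, which contradicts Bogomolov's inequality.
\end{proof}

The next corollary is the classical bound on the rank of a planar $3$-web.

\begin{Corollary}\label{abelian-relations}
Let $Y$ be as above and let $g_i:Y\to D_i$, $i=1,2,3$, be pairwise distinct hyperbolic pencils. Then the kernel of $\bigoplus H^0(D_i,\Omega_{D_i})\to H^0(Y,\Omega_Y)$ has dimension $\le 1$, and every non-zero element of this kernel has three non-zero components.
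\end{Corollary}

\begin{proof}
The second assertion follows from Lemma \ref{transversal}. By the same lemma, two non-zero elements $(\omega_i)$ and $(\omega_i')$ of the kernel are proportional over $k(Y)$. The ratio $\omega_1'/\omega_1=\omega_2'/\omega_2$ lies in $k(D_1)\cap k(D_2)=k$.
\end{proof}

\subsection{Lifting of relations}

Let $\cT$ be a lifting to $W_m$ of a smooth proper variety $T$. We set
$$P(\cT)=\coker\left(H^1_{\et}(T,\ZZ/p^m)\otimes_{\ZZ_p}W\to H^1(\cT,\cO_{\cT})\right).$$
For $m=1$ the map is injective, and its image is the part of $H^1(T,\cO_T)$ on which Frobenius is bijective. So $P(T)$ is canonically the part on which Frobenius is nilpotent. If $T$ is a curve then $P(\cT)$ is a free $W_m$-module with reduction $P(T)$, because both cohomology groups are free and commute with reduction modulo $p$. For any $T$ we have a natural map
$$H^1_{\crys}(T/W_m)=H^1_{\dR}(\cT/W_m)\to P(\cT).$$

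\begin{Lemma}\label{injective}
Let $S$ be a free $W_m$-module and let $S\to P(\cT)$ be a linear map. If the induced map $S/pS\to P(T)$ is injective then $S\to P(\cT)$ is injective.
\end{Lemma}

\begin{proof}
Every non-zero submodule of $S$ meets $p^{m-1}S$. So it suffices to show that the map $P(T)\to P(\cT)$ induced by $p^{m-1}$ is injective. Let $m\ge 2$ and let $\cT'$ be the reduction of $\cT$ modulo $p^{m-1}$. Global functions on $\cT'$ are constant, so we have a commutative diagram with exact rows
$$\begin{array}{ccccccc}
0&\to&H^1_{\et}(T,\ZZ/p)\otimes W&\to&H^1_{\et}(T,\ZZ/p^m)\otimes W&\to&H^1_{\et}(T,\ZZ/p^{m-1})\otimes W\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H^1(T,\cO_T)&\to&H^1(\cT,\cO_{\cT})&\to&H^1(\cT',\cO_{\cT'}).
\end{array}$$
By induction on $m$ the vertical maps are injective. The assertion follows by a diagram chase.
\end{proof}

\begin{Proposition}\label{relation}
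Let $\cY$ be a lifting of a smooth projective surface $Y$ to $W_m$, where $m\ge 2$. Let $g_i:Y\to D_i$, $i=1,2,3$, be pairwise distinct hyperbolic pencils with extensions $\cY\to\cD_i$. Let $J_i=\Alb D_i$ and let $A\subset J_1\times J_2\times J_3$ be the image of $\Alb Y$. Assume that $Q=(J_1\times J_2\times J_3)/A$ is non-zero. Then:
\begin{enumerate}
\item $Q$ is an elliptic curve and the maps $J_i\to Q$ are smooth and surjective.
\item If $Q$ is supersingular, then there exists $v\in H^1_{\crys}(Q/W_m)$, not divisible by $p$, whose image under
$$H^1_{\crys}(Q/W_m)\to H^1_{\crys}(J_i/W_m)=H^1_{\crys}(D_i/W_m)\to P(\cD_i)$$
vanishes for $i=1,2,3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The exact sequence $0\to A\to\prod J_i\to Q\to 0$ induces short exact sequences on $H^0(\Omega)$ and on $H^1(\cO)$. The map $Y\to Q$ is constant, so $H^0(Q,\Omega_Q)$ lies in the kernel considered in Corollary \ref{abelian-relations}. Therefore $\dim Q=1$, and a non-zero form on $Q$ has non-zero pullback to each $J_i$. This proves (1). It also shows that $H^0(A,\Omega_A)\to H^0(Y,\Omega_Y)$ is injective.

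For a smooth proper variety, the kernel of Frobenius on $H^1(\cO)$ is naturally the space of locally exact global $1$-forms. So Frobenius is injective on the kernel of $H^1(A,\cO_A)\to H^1(Y,\cO_Y)$, and hence $P(A)\to P(Y)$ is injective. If $Q$ is supersingular, it follows that the kernel of $\bigoplus P(D_i)\to P(Y)$ is the line $P(Q)=H^1(Q,\cO_Q)$.

Consider the map
$$\psi:H^1_{\crys}(Q/W_m)\to M:=\bigoplus P(\cD_i).$$
Its composition with $M\to P(\cY)$ vanishes, again because $Y\to Q$ is constant. Modulo $p$ the image of $\psi$ is the line $P(Q)$. Choose a basis $r,r'$ of $H^1_{\crys}(Q/W_m)$ such that $\psi(r)\notin pM$, and write $M=W_m\psi(r)\oplus S$. By Lemma \ref{injective}, $S$ injects into $P(\cY)$. Hence $\psi(r')=c\psi(r)$ for some $c\in W_m$, and we can take $v=r'-cr$.
\end{proof}

\section{Applications to fundamental groups}

In this section we derive the obstruction to lifting and then construct surfaces to which it applies.

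\subsection{The obstruction}

\begin{Definition}
Let $E$ be an elliptic curve and let $\alpha\in\End E$ be different from $0$ and $1$. An \emph{$\alpha$-web} on a smooth projective variety $Z$ is a surjective morphism $(\epsilon_1,\epsilon_2):Z\to E\times E$ such that each of the maps
$$\epsilon_1,\qquad\epsilon_2,\qquad\epsilon_3=\epsilon_1+\epsilon_2,\qquad\epsilon_4=\epsilon_1+\alpha\epsilon_2$$
factors through a smooth projective curve of genus $\ge 2$.
\end{Definition}

The Stein factorizations of the $\epsilon_i$ are then four pairwise distinct hyperbolic pencils.

\begin{Theorem}\label{obstruction}
Assume that $Z$ has an $\alpha$-web with $(\alpha-2)^2=-p^{2n-1}$. If $Y$ is a smooth projective variety with $\pi_1^{\ell}(Y)\simeq\pi_1^{\ell}(Z)$, then $Y$ does not lift to $W_{n+1}$.
\end{Theorem}

\begin{proof}
Let $m=n+1$ and assume that $\cY$ is a lifting of $Y$ to $W_m$. A smooth complete intersection surface of very ample divisors in $Z$ has the same fundamental group as $Z$, and it surjects onto $E\times E$. So, using also Lemma \ref{Lefschetz}, we can assume that $Y$ and $Z$ are surfaces.

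Let $H=H^1(E)$. Proposition \ref{transport} gives pairwise distinct hyperbolic pencils $g_i:Y\to D_i$ and injections $e_i:H\to H^1(D_i)$ such that $g_i^*e_i=\epsilon_i^*$ for $i=1,\dots,4$. By Theorem \ref{main-pencils} we can fix extensions $\cY\to\cD_i$. For $j=3,4$ let $Q_j$ be the quotient of $J_1\times J_2\times J_j$ by the image of $\Alb Y$.

\medskip

\emph{Step 1. Recovering the endomorphism.} The space $H^1(Q_j)$ is the kernel of
$$H^1(D_1)\oplus H^1(D_2)\oplus H^1(D_j)\to H^1(Y).$$
So for all $x\in H$ we have
\begin{equation}\label{relations}
(e_1x,\ e_2x,\ -e_3x)\in H^1(Q_3),\qquad (e_1x,\ e_2\alpha^*x,\ -e_4x)\in H^1(Q_4).
\end{equation}
By Proposition \ref{relation} both $Q_j$ are elliptic curves, and hence (\ref{relations}) identifies $H^1(Q_j)$ with $H$.

Let $i\in\{1,2\}$. The kernel of $J_i\to Q_j$ is smooth. Its identity component is an abelian variety whose rational Tate module is the annihilator of $e_iH$. So this component does not depend on $j$. Let $E_i$ be the quotient of $J_i$ by it. Then $e_i$ identifies $H$ with $H^1(E_i)$, and we have separable isogenies
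$$a_j:E_1\to Q_j,\qquad b_j:E_2\to Q_j.$$
Under our identifications $a_3^*=a_4^*=b_3^*=1$ and $b_4^*=\alpha^*$. Therefore
$$\gamma=a_4^{-1}b_4b_3^{-1}a_3\in\End(E_1)\otimes\QQ$$
acts on $H$ as $\alpha^*$. It follows that $\varpi=(\gamma-2)/p^{n-1}$ satisfies $\varpi^2=-p$.

Since $p$ does not split in $\QQ(\sqrt{-p})$, the curve $E_1$ is supersingular, and so are $E_2$, $Q_3$ and $Q_4$. Hence the separable isogenies $a_j$ and $b_j$ have degrees prime to $p$, and they induce isomorphisms on crystalline cohomology. Moreover, $\End(E_1)\otimes\ZZ_p$ is the maximal order of the quaternion division algebra over $\QQ_p$, so it contains $\varpi$.

\medskip

\emph{Step 2. An invariant line.} For $i=1,2$ consider
$$\psi_i:H^1_{\crys}(E_i/W_m)\to P(\cD_i).$$
The space $H^1(E_i,\cO_{E_i})$ injects into $H^1(D_i,\cO_{D_i})$ and it is killed by Frobenius. So $\psi_i$ is non-zero modulo $p$. Its source is free of rank $2$ and its target is free. Hence any element of $\ker\psi_i$ that is not divisible by $p$ generates $\ker\psi_i$.

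Let $v_j\in H^1_{\crys}(Q_j/W_m)$ be given by Proposition \ref{relation}(2). By the above we have
$$\ker\psi_1=W_m\,a_3^*v_3=W_m\,a_4^*v_4,\qquad \ker\psi_2=W_m\,b_3^*v_3=W_m\,b_4^*v_4.$$
So $\gamma^*=a_3^*(b_3^*)^{-1}b_4^*(a_4^*)^{-1}$ preserves the submodule generated by $v=a_3^*v_3$.

Complete $v$ to a basis $v,w$ and write $\varpi^*v=xv+yw$. Since $\gamma=2+p^{n-1}\varpi$, we get $p^{n-1}y=0$ in $W_{n+1}$. So $y$ is divisible by $p^2$. Now $\varpi^2=-p$ gives $x^2=-p$ in $W_2$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Elliptic curves with complex multiplication have potentially good reduction. So over the ring of integers $R$ of some finite extension of $W[1/p]$, there exists an elliptic curve with an endomorphism $\sqrt{-p}$. Let $E$ be its special fiber and let
$$\alpha=2+p^{n-1}\sqrt{-p}.$$
By construction the pair $(E,\alpha)$ lifts to $R$.

This pair lifts also to $W_n$. Indeed, choose any lifting of $E$ to $W_n$. If $\varphi$ is an endomorphism of its reduction modulo $p^j$, where $j<n$, then $p\varphi$ lifts modulo $p^{j+1}$. To see this, lift $\varphi$ locally and multiply by $p$. The results glue, because two local liftings differ by a point of the kernel of reduction, and this kernel is killed by $p$. By induction $p^{n-1}\sqrt{-p}$ lifts to $W_n$.

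Let $\Lambda$ be $R$ or $W_n$, and let $(\cE,\alpha)$ be the lifting to $\Lambda$. Let $\epsilon_1,\dots,\epsilon_4:\cE^2\to\cE$ be the maps $x$, $y$, $x+y$ and $x+\alpha y$. The degrees of $\alpha$ and $\alpha-1$ are $4+p^{2n-1}$ and $1+p^{2n-1}$. They are prime to $p$, so $(\epsilon_i,\epsilon_j)$ is an \'etale isogeny for all $i\ne j$.

Choose successively reduced divisors $B_1,\dots,B_4$ of degree $2$ on $E$, so that no point of $E^2$ lies on three of the divisors $\epsilon_i^{-1}(B_i)$. At each step this excludes only finitely many points of $E$. Then $\sum\epsilon_i^{-1}(B_i)$ is a reduced simple normal crossing divisor.

The ring $\Lambda$ is strictly henselian and $p\ne 2$. So we can lift each $B_i$ to a pair of sections of $\cE$, and we can lift a chosen square root of $\cO_E(B_i)$ accordingly. This gives double coverings $\cC_i\to\cE$ by smooth curves of genus $2$. Let $\cX$ be the fiber product over $\cE^2$ of the four coverings $\epsilon_i^*\cC_i$. It is finite and flat over $\cE^2$.

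The special fiber $X$ does not depend on $\Lambda$. It is smooth, because \'etale locally it is obtained by taking square roots of at most two coordinates. It is connected, because the four branch divisors are non-empty and have no common components. So $X$ is a smooth projective surface satisfying (1).

By construction $X$ has an $\alpha$-web. Let $Z\dashrightarrow X$ be a dominant rational map from a smooth projective variety. A rational map from a smooth variety to a smooth projective curve of positive genus is a morphism. So $Z$ also has an $\alpha$-web, and (2) follows from Theorem \ref{obstruction}. \qed

\subsection{Proof of Corollary \ref{main-groups}}

The geometric generic fiber of $\cX/R$ is defined over a subfield that embeds into ${\mathbb C}$. Let $\Gamma$ be the fundamental group of the resulting complex surface. By Grothendieck's specialization and comparison theorems \cite[Expos\'es X and XII]{SGA1}, the pro-$\ell$ completion of $\Gamma$ is $\pi_1^{\ell}(X)$. So every open subgroup $\Pi$ is equal to $\pi_1^{\ell}(Z)$ for some connected finite \'etale covering $Z\to X$.

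The surface $Z$ lifts to $W_m$ for all $m\le n$, because $X$ does and \'etale coverings lift. By Theorem \ref{main}, no smooth projective variety $Y$ with $\pi_1^{\ell}(Y)\simeq\Pi$ lifts to $W_m$ for $m>n$. \qed

\end{document}
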